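# Discriminants, polar degrees, and minimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the minimal exponent of a form of degree $d$ in $n$ variables from below in terms of the projective degrees of its gradient map. For the log canonical threshold, the bound takes its sharp form whenever $n\le 7$, or $d\le 7$, or the threshold is at most $5/6$. The same method shows that the discriminant controls the degeneration of a smooth hypersurface, with the optimal constant, for all Calabi–Yau and general type hypersurfaces of dimension at most five. We deduce new cases of a strong form of Teissier's inequality.

## A. Introduction

Let $D$ be a hypersurface in a smooth complex variety of dimension $n$, and let $x\in D$ be a point of multiplicity $d\ge2$. The minimal exponent $\widetilde\alpha_{D,x}$ refines the log canonical threshold, which equals $\min\{\widetilde\alpha_{D,x},1\}$. Mustaţă and Popa [MP, Theorem E(3)] proved that
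$$\frac{n-r-1}{d}\le\widetilde\alpha_{D,x}\le\frac nd, \tag{0.1}$$
where $r$ is the dimension of the singular locus of the projectivized tangent cone. For log canonical thresholds of cones, the lower bound is due to Ein and Mustaţă [EM]. This lower bound ignores the severity of the singularities of the tangent cone. Our goal is to replace it by one that measures them.

Fix $n=m+1\ge2$ and a nonzero form $f\in\mathbf C[x_0,\dots,x_m]$ of degree $d\geq2$, defining $X\subset\mathbf P^m$. Let $g_0,\dots,g_m$ be the projective degrees of the gradient map $\nabla f\colon\mathbf P^m\dashrightarrow\mathbf P^m$. Thus $g_i=(M^i\cdot H^{m-i})$ on a resolution of this map, where $H$ and $M$ are the hyperplane classes of the source and the target. These numbers are topological: by [DP] (see also [Hu]), a general $\mathbf P^k\subseteq\mathbf P^m$ satisfies
$$\chi(\mathbf P^k\smallsetminus X)=\sum_{i\le k}(-1)^ig_i. \tag{0.2}$$
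We put
$$\Gamma(f)=\frac1d\sum_{i=0}^m\frac{g_i}{(d-1)^i}\qquad\text{and}\qquad\kappa_d=\frac{5d+7}{6d}.$$
We have $0\le g_i\le(d-1)^i$, with equality on the right for $i<m-r$. Hence $\Gamma(f)$ lies between the two bounds in (0.1).

**Theorem A.** *For every $f$ as above,*
$$\widetilde\alpha_{f,0}\ \ge\ \operatorname{lct}_0(f)\ \ge\ \min\Big\{1,\ \Gamma(f),\ \frac{\Gamma(f)+\kappa_d}2\Big\}.$$
*In particular, if $d\le7$, or $n\le7$, or $\operatorname{lct}_0(f)\le5/6$, then*
$$\operatorname{lct}_0(f)\ge\min\{1,\Gamma(f)\}. \tag{0.3}$$

Equality holds in (0.3) for cones over smooth hypersurfaces. It also holds in cases where (0.1) is strict, such as $x^{d-1}y$ and the cuspidal plane cubic.

The proof goes through degenerations. For a form $F$ of degree $d$, let $\Delta(F)$ be the resultant of its partial derivatives. Suppose that $F$ has coefficients in $\mathbf C[[t]]$ and $\Delta(F)\neq0$, and let $\mathcal X\subset\mathbf P^m_{\mathbf C[[t]]}$ be its divisor. Define $\delta(F)$ to be the least number $\delta$ such that
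$$\Big(\mathbf P^m_{\mathbf C[[t]]},\ \tfrac nd\,\mathcal X+(1-\delta)\operatorname{div}(t)\Big)$$
has nonnegative log discrepancies. When $d=n$, this number bounds the growth of the Hodge norm of the residue volume form.

**Theorem B.** *If $n\le d$ and $6n\le5d+7$, then*
$$\operatorname{ord}_t\Delta(F)\ \ge\ d(d-1)^{n-1}\,\delta(F).$$
*In particular, this holds for every $d\geq n$ when $n\le7$.*

The constant is optimal: equality holds when $F$ is obtained from a constant nonsingular form by a linear substitution over $\mathbf C((t))$. For binary forms, the theorem is a non-archimedean counterpart of Bean's inequality [Be] between the discriminant and the area of $\{|F|\le1\}$.

**Corollary C.** *Let $3\le n\le7$, and let $F_t$ be a holomorphic family of forms of degree $n$ in $n$ variables, defining smooth hypersurfaces $X_t$ for $t\ne0$. If $\omega_t$ is the residue volume form on $X_t$, then as $t\to0$,*
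$$\int_{X_t}|\omega_t|^2=O\Big(|\Delta(F_t)|^{-\frac{2}{n(n-1)^{n-1}}}\,\big|\log|t|\big|^{\,n-2}\Big).$$

No condition is imposed on the special fiber. For Hodge norm asymptotics in terms of log canonical thresholds see [EFM], and for related work on Griffiths heights see [Pa].

**Corollary D.** *Put $\Phi_d(s)=\min\{1,s,(s+\kappa_d)/2\}$.*

1. *If $f$ defines the tangent cone of $D$ at $x$, then $\widetilde\alpha_{D,x}\ge\Phi_d(\Gamma(f))$.*
2. *If $X\subset\mathbf P^{n-1}$ has degree $d$ and isolated singularities, with total Milnor number $\mu(X)$, then*
$$\operatorname{lct}(\mathbf P^{n-1},X)\ge\Phi_d\Big(\frac nd-\frac{\mu(X)}{d(d-1)^{n-1}}\Big).$$

Our last application concerns an isolated singularity $h$ in $n$ variables. Teissier [Te] conjectured a lower bound for its minimal exponent in terms of the largest polar quotients of its linear sections. This was proved by Elduque and Mustaţă [ElM] for log canonical thresholds, and by Dirks and Mustaţă [DM] in general. Replacing each largest quotient by the mean one gives the stronger inequality
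$$\widetilde\alpha_{h,0}\ \ge\ \sum_{k=1}^n\frac{\mu^{(k-1)}}{\mu^{(k)}+\mu^{(k-1)}}, \tag{0.4}$$
where $\mu^{(k)}$ is the Milnor number of a general $k$-dimensional section and $\mu^{(0)}=1$. To our knowledge, (0.4) is open in general. For other bounds involving Milnor numbers, see [Sv].

**Corollary E.** *Suppose that $\Gamma(f)\le\min\{1,\kappa_d\}$, and let $g$ be a general form of degree $e>d$. Then $h=f+g$ satisfies (0.4).*

Here $X$ may be singular in any dimension, and $\widetilde\alpha_{h,0}$ can be arbitrarily large.

These results fall short of the statement one would like, namely $\widetilde\alpha_{f,0}\ge\Gamma(f)$ for every form $f$. We do not prove it when $\Gamma(f)>\min\{1,\kappa_d\}$. Remark 6.2 explains where the method stops.

The proofs have two ingredients. The first is a lower bound for the order of a resultant (Proposition 3.1). It is in the spirit of the inequality of de Fernex, Ein and Mustaţă [dFEM] between multiplicities and thresholds, but it gains a definite amount when the valuation involved is not monomial. The second is a modification of a valuation computing the threshold, after which all partial derivatives of $F$ are small (Proposition 4.1). The modification has a cost, reminiscent of the factor $2$ in the inequality $\widetilde\alpha_f\ge\operatorname{lct}(f,J_f^2)$ of [CKM]. In the stated range, the gain pays for it.

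## B. Main results

### 1. The set-up

Let $K=\bigcup_q\mathbf C((t^{1/q}))$, with valuation $\operatorname{ord}$ normalized by $\operatorname{ord}(t)=1$ and valuation ring $K^\circ$. Consider a function field of transcendence degree $k$ over $K$. We call a valuation $v$ on it *divisorial* if it extends $\operatorname{ord}$ and its residue field has transcendence degree $k$ over $\mathbf C$.

By Zariski's lemma and a ramified base change, such a $v$ is the normalized order along a component $E$ of the special fiber of a model over some $\mathbf C[[t^{1/q}]]$, with the model smooth at the general point of $E$. Differential forms relative to $K$ therefore also have an order. Concretely, if $y_1,\dots,y_k$ are units with algebraically independent residues, then
$$v\Big(\sum_I h_I\,dy_I\Big)=\min_Iv(h_I).$$
We have $v(dh)\ge v(h)$ and $v(\eta\wedge\eta')\ge v(\eta)+v(\eta')$. The order of a form is unchanged when we pass to a larger field with a divisorial valuation extending $v$.

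Now let $v$ be divisorial on $K(\mathbf P^m)$. Choose $i$ such that $v(x_j/x_i)\ge0$ for all $j$. For a form $F$ of degree $d$, put
$$v(F)=v(F/x_i^d)\qquad\text{and}\qquad A(v)=v\Big(\bigwedge_{j\ne i}d(x_j/x_i)\Big).$$
The restriction of $v$ to $\mathbf C((t))(\mathbf P^m)$ is $\operatorname{ord}_E/N$, where $E$ is a vertical divisor over $\mathbf P^m_{\mathbf C[[t]]}$ and $N=\operatorname{ord}_E(t)$. Every vertical divisor arises in this way. If $a(E)$ is its log discrepancy, a computation in local coordinates gives
$$A(v)=\frac{a(E)}N-1. \tag{1.1}$$
Up to normalization, this is the weight function of [MN]. In particular,
$$\delta(F)=\max_v\Big(\frac nd\,v(F)-A(v)\Big). \tag{1.2}$$

We say that a basis $z_0,\dots,z_m$ of the linear forms over $K$ is *adapted* to $v$ if the $z_i/z_0$ are units whose residues are linearly independent over $\mathbf C$. Adapted bases exist: take a basis of the lattice of linear forms $\ell$ with $v(\ell)\geq0$. We always make this choice. Then $x=Uz$ for a matrix $U$ over $K^\circ$, and we write $u=\operatorname{ord}\det U$. We view forms as functions by setting $z_0=1$, which does not change their values.

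For $0\le r\le m$, put
$$\delta_r(v)=\min\{v(dz_I)\mid I\subseteq\{1,\dots,m\},\ |I|=r\},$$
and for $1\le k\le m$, put $\epsilon_k(v)=\delta_{m-k+1}(v)-\delta_{m-k}(v)$. The $\epsilon_k$ are the orders of the elementary divisors of the matrix $(\partial z_i/\partial y_j)$. Thus
$$\epsilon_1\ge\dots\ge\epsilon_m\ge0\qquad\text{and}\qquad A(v)=u+\delta_m=u+\sum_k\epsilon_k. \tag{1.3}$$
If $m=1$, we set $\epsilon_2=0$. Gaussian elimination, always using a pivot of least order, shows that after permuting $z_1,\dots,z_m$ we have
$$v(dz_{m-r+1}\wedge\dots\wedge dz_m)=\delta_r\quad\text{for all }r. \tag{1.4}$$
Finally, we define
$$S(v)=\sum_{k=1}^m\frac k{k+1}\,\epsilon_k(v).$$
This is a linear combination of $\delta_1,\dots,\delta_m$ with positive coefficients, in which $\delta_m$ has coefficient $1/2$.

### 2. Restriction to the faces of a simplex

Fix $v$ and an adapted basis. The determinant of a basis of $K[z]_N$ is taken with respect to the monomials in $z$.

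**Proposition 2.1.** *If $h_1,h_2,\dots$ is a basis of $K[z]_N$ with $v(h_i)\ge0$ for all $i$, then*
$$\operatorname{ord}\det(h_i)\ \ge\ -S(v)\frac{N^{n}}{n!}-O(N^{n-1}),$$
*where the implied constant depends only on $v$.*

The usual initial-term argument at one point gives $\sum\epsilon_k$ in place of $S(v)$. We use $n$ points, and restrict to the faces of the simplex that they span. Estimating a filtration by successive restrictions is the method of Abban and Zhuang [AZ].

*Proof.* We work over $R=\mathbf C[[t^{1/q}]]$, with $q$ large enough that the $h_i$ and a smooth model for $v$ are defined over $R[1/t]$ and $R$, respectively. Let $E$ be the divisor giving $v$. Lengths of $R$-modules will be divided by $q$.

*Step 1: the simplex.* Choose general points $\bar p_0,\dots,\bar p_m$ of $E$. The completed local ring of the model at $\bar p_j$ has the form $B_j=R[[s_1,\dots,s_m]]$, and $v$ is induced by its $t$-adic order. Let $p_j\in\mathbf A^m(R)$ be the image of the section $s=0$.

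Since the basis is adapted, the image of $E$ affinely spans $\mathbf C^m$. Hence the reductions of the $p_j$ are affinely independent. The linear forms $\ell_0,\dots,\ell_m$ with $\ell_i(p_j)=0$ for $i\ne j$ and $\ell_j(p_j)=1$ therefore form a basis of $R[z]_1$.

We claim that for every $j$, and every set $I\not\ni j$ with $|I|=r$,
$$t^{-\delta_r}d\ell_I\ \text{ is regular and nonzero at the closed point }\bar p_j. \tag{2.1}$$
Regularity follows from the definition of $\delta_r$. For general $\bar p_j$, multiplication by $t^{-\delta_r}$ followed by evaluation gives a nonzero linear map
$$\wedge^r(\mathbf C^m)^*\longrightarrow\wedge^rT^*_{\bar p_j}E.$$
Under the isomorphism $\wedge^r(\mathbf C^m)^*\simeq\wedge^{m-r}\mathbf C^m$, the reduction of $d\ell_I$ is a nonzero multiple of the reduction of $\bigwedge_{i\notin I\cup\{j\}}(p_i-p_j)$. As the other points vary, these wedge products span $\wedge^{m-r}\mathbf C^m$. A general one is therefore not in the kernel, which proves (2.1).

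*Step 2: valuations on the faces.* Let $J\subseteq\{0,\dots,m\}$ have $k+1$ elements, and let $I$ be its complement. For $j\in J$, let $B_{J,j}$ be the quotient of $B_j/(\ell_i\mid i\in I)$ by its $t$-torsion. We show by descending induction on $k$ that:

(a) in suitable coordinates, $B_{J,j}=B_j/(s_{k+1},\dots,s_m)$, and
$$d\ell_I\equiv\pm t^{\delta_{m-k}}\,ds_{k+1}\wedge\dots\wedge ds_m\pmod{s_{k+1},\dots,s_m};$$

(b) for $i\in J\smallsetminus\{j\}$, the function $t^{-\epsilon_k}\ell_i$ is part of a system of coordinates of $B_{J,j}$ over $R$.

Assertion (a) is trivial for $k=m$. Assume (a) for $J$, and apply (2.1) to $I\cup\{i\}$. We find that the differential of $t^{-\epsilon_k}\ell_i$ on $B_{J,j}$ is integral and nonzero at the closed point. This function vanishes at $s=0$ and $R$ contains $\mathbf Q$, so the function is itself integral. This proves (b). Taking it as the new coordinate $s_k$ proves (a) for $J\smallsetminus\{i\}$.

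Let $v_{J,j}$ be the $t$-adic order on $B_{J,j}$, and put $\Pi_J=\prod_{i\in J}\ell_i$. Since $\ell_j$ is a unit in $B_{J,j}$, assertion (b) gives
$$v_{J,j}(\Pi_J)=k\epsilon_k\quad\text{for every }j\in J. \tag{2.2}$$

*Step 3: the count.* Let $M_J(N)=R[\ell_i\mid i\in J]_N$. Let $\mathcal L_J(N)$ be the set of $h\in M_J(N)[1/t]$ with $v_{J,j}(h)\ge0$ for all $j\in J$. It contains $M_J(N)$. Let $L_k(N)$ be the largest length of $\mathcal L_J(N)/M_J(N)$ over the sets $J$ with $k+1$ elements. Clearly $L_0(N)=0$.

For $k\geq1$, restrict forms to the $k+1$ facets $J\smallsetminus\{i\}$. Restriction sends $\mathcal L_J(N)$ into $\mathcal L_{J\smallsetminus\{i\}}(N)$, so we obtain a map
$$\mathcal L_J(N)/M_J(N)\longrightarrow\bigoplus_{i\in J}\mathcal L_{J\smallsetminus\{i\}}(N)/M_{J\smallsetminus\{i\}}(N).$$
A form represents an element of the kernel exactly when all its monomials not divisible by $\Pi_J$ have coefficients in $R$. By (2.2), the kernel is therefore isomorphic to
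$$t^{-k\epsilon_k}\mathcal L_J(N-k-1)\big/M_J(N-k-1).$$
It follows that for $N\geq1$,
$$L_k(N)\le L_k(N-k-1)+k\epsilon_k\binom{N-1}k+(k+1)L_{k-1}(N),$$
where $L_k$ vanishes in nonpositive degrees. Summing in steps of $k+1$ and using induction on $k$, we get
$$L_k(N)\le\Big(\sum_{i=1}^k\frac i{i+1}\epsilon_i\Big)\frac{N^{k+1}}{(k+1)!}+O(N^k).$$
The $h_i$ lie in $\mathcal L_{\{0,\dots,m\}}(N)$, so $\operatorname{ord}\det(h_i)\ge-L_m(N)$. ∎

### 3. From valuations to resultants

The following argument is a non-archimedean version of the relation between resultants and transfinite diameters found by DeMarco and Rumely [DR].

**Proposition 3.1.** *Let $z$ be adapted to $v$, and let $P_0,\dots,P_m\in K[z]$ be forms of degree $e\geq1$ with nonzero resultant. If $v(P_i)\ge\lambda$ for all $i$, where $\lambda\in\mathbf Q$, then*
$$\operatorname{ord}\operatorname{Res}(P_0,\dots,P_m)\ \ge\ e^{m}\big(n\lambda-eS(v)\big).$$

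*Proof.* The resultant has degree $ne^m$. After multiplying the $P_i$ by $t^{-\lambda}$, we may thus assume that $\lambda=0$.

Choose monomials $b_j$ giving a basis of $K[z]/(P_0,\dots,P_m)$. Since the $P_i$ form a regular sequence, the products $P^ab_j$, with $a\in\mathbf N^n$, form a basis of $K[z]$. All of them have nonnegative value. Let $D(N)$ be the order of the determinant of this basis in degree $N$.

For $N\gg0$, the degree $N$ part of the Koszul complex of the $P_i$ is exact. Its determinant in the monomial bases is the resultant, up to sign [GKZ, Chapters 3 and 13]. In the bases formed by the $P^ab_j$, its matrices have integer entries, so its determinant has order $0$. Comparing the two, we obtain
$$\sum_{j=0}^n(-1)^j\binom njD(N-je)=\operatorname{ord}\operatorname{Res}(P)\quad\text{for }N\gg0.$$
Therefore
$$D(N)=\operatorname{ord}\operatorname{Res}(P)\cdot\frac{N^n}{n!\,e^n}+O(N^{n-1}).$$
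Proposition 2.1 now gives $\operatorname{ord}\operatorname{Res}(P)\ge-e^nS(v)$. ∎

### 4. From thresholds to partial derivatives

**Proposition 4.1.** *Let $F$ be a nonzero form over $K$, and let $0<c<1$. Suppose that $v$ minimizes $A(v)-c\,v(F)$ among divisorial valuations. Let $z$ be adapted to $v$, and write $\epsilon_k=\epsilon_k(v)$ and $\delta_r=\delta_r(v)$. Then there is a divisorial valuation $\widetilde v$, to which $z$ is also adapted, such that*
$$\widetilde v(\partial F/\partial z_i)\ge v(F)-\epsilon_2\quad(0\le i\le m)\qquad\text{and}\qquad S(\widetilde v)\le\delta_m-\tfrac56\epsilon_2.$$

*Proof.* We arrange (1.4), and write $\partial_i=\partial/\partial z_i$. By Euler's relation, it is enough to establish the stated lower bound for $F$ and for $\partial_1F,\dots,\partial_mF$. We also note that
$$S(v)+\tfrac12(\epsilon_1-\epsilon_2)\le\epsilon_1+\tfrac16\epsilon_2+\sum_{k\ge3}\epsilon_k=\delta_m-\tfrac56\epsilon_2. \tag{4.1}$$

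The identity $dF\wedge\bigwedge_{j\ne i}dz_j=\pm\partial_iF\,dz_1\wedge\dots\wedge dz_m$ gives $v(\partial_iF)\ge v(F)-\epsilon_1$. If $\epsilon_1=\epsilon_2$, we can therefore take $\widetilde v=v$. Assume from now on that $\epsilon_1>\epsilon_2$.

Let $L$ be an algebraic closure of $K(z_2,\dots,z_m)$, and extend $v$ to $L(z_1)$. By Abhyankar's inequality, the restriction of $v$ to $K(z_2,\dots,z_m)$ is divisorial, and $v$ is residually transcendental over $L$. Every residually transcendental extension has the form
$$v_{\varphi,\rho}\Big(\sum_j c_j(z_1-\varphi)^j\Big)=\min_j\big(v(c_j)+j\rho\big)$$
for some $\varphi\in L$ and $\rho\in\mathbf Q$; see [APZ]. Conversely, each $v_{\varphi,\rho}$ restricts to a divisorial valuation of $K(\mathbf P^m)$. Since $t^{-\rho}(z_1-\varphi)$ has transcendental residue,
$$v_{\varphi,\rho}(dz_1\wedge\dots\wedge dz_m)=\delta_{m-1}+\rho. \tag{4.2}$$
In particular, $v=v_{\varphi,\epsilon_1}$ for some $\varphi$.

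For every $\rho>0$, the residue of $z_1$ under $v_{\varphi,\rho}$ is that of $\varphi$. Hence $z$ remains adapted to $v_{\varphi,\rho}$, and $A(v_{\varphi,\rho})=A(v)+\rho-\epsilon_1$.

Write $F=\sum c_j(z_1-\varphi)^j$, and let $k$ be the largest index with $v(c_k)+k\epsilon_1=v(F)$. Decreasing $\rho$ from $\epsilon_1$ by a small amount $\eta$ changes $A-c\,v(F)$ by $(ck-1)\eta$. By minimality $ck\ge1$, so $k\ge2$. The Newton polygon of $\partial_1F$ then shows that it has a root $\psi\in L$ with $v(\psi-\varphi)\ge\epsilon_1$. Replacing $\varphi$ by $\psi$ does not change $v$, so we may assume that $c_1=0$. We put
$$\widetilde v=v_{\varphi,\,2\epsilon_1-\epsilon_2}.$$

Clearly $\widetilde v(F)\ge v(F)$. Since $c_1=0$ and $v(c_j)\ge v(F)-j\epsilon_1$, we also have
$$\widetilde v(\partial_1F)\ge\min_{j\ge2}\big(v(F)-j\epsilon_1+(j-1)(2\epsilon_1-\epsilon_2)\big)=v(F)-\epsilon_2.$$

Let $i\ge2$, extend $\partial_i$ to $L$, and put $\theta=\bigwedge_{j\ge2,\,j\ne i}dz_j$. For $b\in L$ we have $db\wedge\theta=\pm\partial_ib\;dz_2\wedge\dots\wedge dz_m$. Hence
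$$v(\partial_ib)\ge v(b)+\delta_{m-2}-\delta_{m-1}=v(b)-\epsilon_2.$$
For $b=\varphi$ we can do better. In
$$d\varphi\wedge\theta=dz_1\wedge\theta-d(z_1-\varphi)\wedge\theta,$$
the first term on the right has order at least $\delta_{m-1}$, and the second has order at least $\epsilon_1+\delta_{m-2}\ge\delta_{m-1}$. Thus $v(\partial_i\varphi)\ge0$. The formula
$$\partial_iF=\sum_j(\partial_ic_j)(z_1-\varphi)^j-(\partial_i\varphi)\,\partial_1F$$
now gives $\widetilde v(\partial_iF)\ge v(F)-\epsilon_2$.

It remains to bound $S(\widetilde v)$. Since $\widetilde v$ and $v$ agree on $L$, (1.4) gives $\delta_r(\widetilde v)\le\delta_r$ for $r<m$. By (4.2), $\delta_m(\widetilde v)=\delta_m+\epsilon_1-\epsilon_2$. Therefore $S(\widetilde v)\le S(v)+\frac12(\epsilon_1-\epsilon_2)$, and we conclude by (4.1). ∎

We will combine the last two propositions as follows.

**Corollary 4.2.** *In the setting of Proposition 4.1, let $G$ be a form of degree $d$ over $K$ with $\Delta(G)\ne0$. If $\widetilde v(\partial G/\partial z_i)\ge\lambda$ for all $i$, then*
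$$\frac{\operatorname{ord}\Delta(G)}{(d-1)^m}\ \ge\ n\lambda-dA(v)+d\kappa_d\,\epsilon_2+(\epsilon_1-\epsilon_2).$$

*Proof.* The substitution $x=Uz$ multiplies $\Delta(G)$ by $(\det U)^{d(d-1)^m}$. Proposition 3.1, applied to $\widetilde v$, thus gives
$$\frac{\operatorname{ord}\Delta(G)}{(d-1)^m}\ge n\lambda-du-(d-1)\big(\delta_m-\tfrac56\epsilon_2\big)=n\lambda-dA(v)+\delta_m+\tfrac56(d-1)\epsilon_2.$$
We conclude using $\delta_m\ge\epsilon_1+\epsilon_2$ and $2+\frac56(d-1)=d\kappa_d$. ∎

*Proof of Theorem B.* Fix a log resolution of $\big(\mathbf P^m_{\mathbf C[[t]]},\mathcal X+\operatorname{div}(t)\big)$. The generic fiber of $\mathcal X$ is smooth. Hence for $0<c\le1$, the minimum of $A(v)-c\,v(F)$ is attained on one of the finitely many components of the special fiber of the resolution.

If $n<d$, let $v$ be a minimizer for $c=n/d$. If $n=d$, let $v$ come from a component that is a minimizer for some $c<1$ sufficiently close to $1$. By finiteness, it is then also a minimizer for $c=1$. In both cases Proposition 4.1 applies to $v$, and $n\,v(F)-dA(v)=d\,\delta(F)$ by (1.2).

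Corollary 4.2, with $G=F$ and $\lambda=v(F)-\epsilon_2$, gives
$$\frac{\operatorname{ord}\Delta(F)}{(d-1)^m}\ge d\,\delta(F)+(d\kappa_d-n)\epsilon_2.$$
The last term is nonnegative because $6n\le5d+7$. ∎

## C. Consequences

### 5. General pencils

We return to a form $f$ of degree $d$ over $\mathbf C$. The following computation is standard.

**Lemma 5.1.** *Let $g$ be a general form of degree $e\ge2$. There are exactly $\sum_ig_i(e-1)^{m-i}$ points of $\mathbf P^m$ at which $\nabla f$ is a nonzero multiple of $\nabla g$. If $e=d$, then*
$$\operatorname{ord}_t\Delta(f+tg)\le(d-1)^m\big(n-d\,\Gamma(f)\big).$$

*Proof.* On a resolution of the gradient map, $\nabla f$ spans a line subbundle $\mathcal O(-M)\subset\mathcal O^{\oplus n}$. The quotient $Q$ has $c_i(Q)=M^i$. The gradients of the forms of degree $e$ generate $Q\otimes\mathcal O((e-1)H)$. A general one therefore has $\sum g_i(e-1)^{m-i}$ distinct zeros. These avoid the exceptional locus and the preimage of the base locus. Since $\nabla g$ vanishes nowhere on $\mathbf P^m$, the first assertion follows.

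If $e=d$, these points are exactly the singular points of the hypersurfaces $f+t_0g=0$ with $t_0\neq0$. The order of $\Delta(f+tg)$ at $t_0\ne0$ is the length, over $t_0$, of the finite subscheme of $\mathbf P^m\times\mathbf C^*$ defined by the $x$-derivatives of $f+tg$. Hence $\Delta(f+tg)$ has at least $d(d-1)^m\Gamma(f)$ nonzero roots, counted with multiplicity. Its degree is $n(d-1)^m$. ∎

### 6. Lower bounds for the minimal exponent

*Proof of Theorem A.* Let $c=\operatorname{lct}(\mathbf P^m,X)$. Blowing up the origin gives $\operatorname{lct}_0(f)=\min\{c,n/d\}$. Since $\Gamma(f)\le n/d$, it suffices to bound $c$, and we may assume that $c<1$.

Let $E$ be a divisor over $\mathbf P^m$ computing $c$, and let $w=\operatorname{ord}_E/\operatorname{ord}_E(f)$. Extend $w$ to $K(\mathbf P^m)$ by the rule
$$v\Big(\sum_a t^ah_a\Big)=\min_a\big(a+w(h_a)\big)$$
on polynomials. This valuation is divisorial, with $v(f)=1$ and $A(v)=c$. The pair $\big(\mathbf P^m_{\mathbf C[[t]]},cX+\operatorname{div}(t)\big)$ is log canonical, so by (1.1) the valuation $v$ minimizes $A-c\,v(f)$.

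Let $\widetilde v$ be given by Proposition 4.1. By (1.3) we have $0\le\epsilon_2\le c/2<1/2$. Put $\tau=1-\epsilon_2$ and
$$G=f+t^{\tau}g,$$
where $g$ is a general form of degree $d$ over $\mathbf C$. Since $U$ has entries in $K^\circ$, so do the coefficients of $g$ as a form in $z$. It follows that $\widetilde v(\partial G/\partial z_i)\ge\tau$ for all $i$. Lemma 5.1 and Corollary 4.2 give
$$\tau\big(n-d\,\Gamma(f)\big)\ge n\tau-dc+d\kappa_d\epsilon_2+(\epsilon_1-\epsilon_2),$$
that is,
$$c\ \ge\ (1-\epsilon_2)\,\Gamma(f)+\epsilon_2\,\kappa_d+\frac{\epsilon_1-\epsilon_2}d. \tag{6.1}$$
As $\epsilon_2\in[0,1/2]$, this proves the first assertion.

We deduce (0.3) in each of the three cases.

- If $d\le7$, then $\kappa_d\ge1$.
- If $n\le7\le d$, then $\Gamma(f)\le n/d\le\kappa_d$.
- If $\operatorname{lct}_0(f)\le5/6<\kappa_d$, the first assertion forces $\Gamma(f)\le\kappa_d$.

In each case the third term in the minimum can be omitted. ∎

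**Remark 6.1.** Suppose that $c=\Gamma(f)<\min\{1,\kappa_d\}$. Then (6.1) forces $\epsilon_1=0$, so the residues of $z_1,\dots,z_m$ are algebraically independent. An adapted basis can be obtained by rescaling a basis over $\mathbf C$ that diagonalizes $w$ on linear forms. Hence every divisor computing $c$ defines a monomial valuation in suitable linear coordinates.

*Proof of Corollary C.* Take a log resolution of the family, as in the proof of Theorem B. Let $E$ be a component of the special fiber, with multiplicity $N$. By adjunction, on the strict transform of $\mathcal X$ the form $dt\wedge\omega_t$ vanishes along $E$ to order
$$a(E)-\operatorname{ord}_E(F)-1\ \ge\ (1-\delta(F))N-1.$$
Integration in local coordinates (cf. [EFM]) gives
$$\int_{X_t}|\omega_t|^2=O\big(|t|^{-2\delta(F)}\,|\log|t||^{n-2}\big).$$
Now apply Theorem B with $d=n$. ∎

*Proof of Corollary D.* The germ $(D,x)$ degenerates to its tangent cone. By semicontinuity, $\widetilde\alpha_{D,x}\ge\operatorname{lct}_x(D)\ge\operatorname{lct}_0(f)$, so (1) follows from Theorem A. In (2), we have $g_i=(d-1)^i$ for $i<m$, and $g_m=(d-1)^m-\mu(X)$ by [DP]. ∎

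*Proof of Corollary E.* We first compute the Milnor numbers. Since $g$ is nonsingular, $h$ has $(e-1)^n$ critical points in $\mathbf C^n$, counted with multiplicity. By Bertini's theorem, those other than the origin are nondegenerate. There are $e-d$ of them on each of the lines given by Lemma 5.1. Hence
$$\mu^{(n)}=(e-1)^n-(e-d)\sum_ig_i(e-1)^{m-i}.$$
By (0.2), the restriction of $f$ to a general $\mathbf C^k$ has projective degrees $g_0,\dots,g_{k-1}$. Applying the same formula to these restrictions, we get
$$\mu^{(k)}+\mu^{(k-1)}=e\,\mu^{(k-1)}-(e-d)\,g_{k-1}.$$

Put $s_k=g_{k-1}/\mu^{(k-1)}$. Since $h$ has multiplicity $d$, we have $\mu^{(k-1)}\ge(d-1)^{k-1}$, so
$$0\le s_k\le \frac{g_{k-1}}{(d-1)^{k-1}}\le1.$$
The function $s\mapsto1/(e-(e-d)s)$ is convex on $[0,1]$. Therefore
$$\sum_{k=1}^n\frac{\mu^{(k-1)}}{\mu^{(k)}+\mu^{(k-1)}}\le\sum_{k=1}^n\Big(\frac1e+\Big(\frac1d-\frac1e\Big)s_k\Big)\le\frac ne+\Big(1-\frac de\Big)\Gamma(f). \tag{6.2}$$

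We next bound the minimal exponent. Write $\Gamma=\Gamma(f)$, let $\mathfrak m$ be the ideal of the origin, and put $\mathfrak a=(f)+\mathfrak m^e$. By Theorem A, the pair $(\mathbf P^m,\Gamma X)$ is log canonical. Blowing up the origin, we see that every divisor $E$ over $\mathbf C^n$ has log discrepancy
$$a(E)\ \ge\ \Gamma\operatorname{ord}_E(f)+(n-d\Gamma)\operatorname{ord}_E(\mathfrak m)\ \ge\ \Big(\Gamma+\frac{n-d\Gamma}e\Big)\operatorname{ord}_E(\mathfrak a).$$

Take a log resolution of $\mathfrak a$ that is an isomorphism away from the origin. Since $g$ is general, it is also a log resolution of $h$, with smooth strict transform. Moreover, $\operatorname{ord}_E(h)=\operatorname{ord}_E(\mathfrak a)$ for every exceptional divisor $E$. For such a resolution, [MP, Corollary D] says that the minimal exponent is at least $\min_E a(E)/\operatorname{ord}_E(h)$, the minimum being over the exceptional divisors. Hence $\widetilde\alpha_{h,0}$ is at least the right-hand side of (6.2). ∎

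**Remark 6.2.** The restriction involving $\kappa_d$ comes from valuations with $\epsilon_1=\epsilon_2>0$ and $\epsilon_3=0$. For these, Proposition 2.1 gains $(\frac12+\frac13)\epsilon_2$, while Proposition 4.1 loses $\epsilon_2$ in every partial derivative. The restriction to exponents at most $1$ has a different source: we use a divisor computing a log canonical threshold.

**Question 6.3.** Does $\widetilde\alpha_{f,0}\ge\Gamma(f)$ hold for every form $f$?
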